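\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\gam}{\Gamma}
\newcommand\form[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}

\title[A short proof of the chromatic obstruction]{A short proof of the chromatic obstruction to embedding right-angled Artin groups in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim and Koberda proved that, given an orientable surface of finite negative Euler characteristic, there are graphs of arbitrarily large girth whose right-angled Artin groups do not embed in its mapping class group. We give a short proof. Using a finite quotient of the mapping class group, we assign finitely many colors to the pure mapping classes, in such a way that the defining graph of a right-angled Artin subgroup has no monochromatic induced path on three vertices.
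\end{abstract}
\maketitle

\section{Introduction}
Fix a connected orientable surface $S$ of finite type with $\chi(S)<0$, possibly with punctures or boundary, and write $\Mod(S)$ for its group of orientation-preserving mapping classes. A finite simplicial graph $\gam$ determines the \emph{right-angled Artin group}
\[A(\gam)=\form{\,\text{vertices of }\gam\mid uv=vu\text{ for adjacent }u,v\,}.\]

Each such group occurs in the mapping class group of a suitable surface (see \cite{CLM,Koberda}). Once the surface is fixed, there is a constraint on the largest number $\omega(\gam)$ of pairwise adjacent vertices of $\gam$, because Birman, Lubotzky and McCarthy \cite{BLM} bounded the ranks of the abelian subgroups of $\Mod(S)$. For all but the smallest surfaces, that constraint says nothing about graphs without triangles, so one may ask:

\begin{quest}
Can a single mapping class group contain $A(\gam)$ for every finite graph $\gam$ that has no short cycles?
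\end{quest}

Kim and Koberda \cite{KK} showed that it cannot, by bounding the \emph{chromatic number} of $\gam$: the least number of colors in a vertex coloring that gives adjacent vertices different colors. They split powers of the generators into Dehn twists and partial pseudo-Anosov maps, and use Koberda's theorem \cite{Koberda} to place these in an intermediate right-angled Artin group. They then realize the graph of that group by curves, and run a minimality argument with transvections to embed $\gam$ in the clique graph of the curve graph. The latter graph is finitely colorable as a consequence of a lemma of Bestvina, Bromberg and Fujiwara \cite[Lemma 5.6]{BBF}. Oh and Park \cite{OP} have recently extended this approach, again through an intermediate right-angled Artin group, to a class of hierarchically hyperbolic groups.

This note gives a direct proof of the theorem.

\begin{thm}[Kim--Koberda, {\cite[Theorem 1.2]{KK}}]\label{t:main}
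For every surface $S$ as above and every positive integer $M$, some finite graph $\gam$ of girth at least $M$ has the property that $A(\gam)$ is not isomorphic to a subgroup of $\Mod(S)$.
\end{thm}

Here \emph{girth at least $M$} means that every cycle has at least $M$ edges. For $M\ge4$ the resulting groups have cohomological dimension two.

We color the mapping classes themselves. A color records two things: the image in a finite quotient of the multitwist about the canonical reduction system, and which complementary pieces carry pseudo-Anosov maps. Commuting classes of the same color have the same reduction system, and the theorem follows by cutting along it. None of the steps listed above is needed, and the only facts about $\Mod(S)$ that we quote are the classical ones in Theorem \ref{t:classical}. We obtain a chromatic bound for all graphs $\gam$ (Lemma \ref{l:chromatic}), with a different constant from that of \cite{KK}. The embedding of $\gam$ in the clique graph \cite[Lemma 3.3]{KK} is bypassed, not reproved.

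\section{Acknowledgements}
The plan of playing a finite coloring against Erd\H{o}s's theorem is due to Kim and Koberda. Lemma \ref{l:quotient} gives a finite coloring of multicurves. The existence of one is known from \cite[Lemma 5.6]{BBF} and \cite[Lemma 3.2]{KK}, and \cite{GGV} gives quantitative results for curves. The use of residual finiteness to avoid finitely many conjugacy classes is a standard device. The technique of studying commuting mapping classes by cutting along their reduction systems comes from \cite{BLM} and \cite{Ivanov}.

\section{The proof of Theorem \ref{t:main}}
Assume for now that $S$ has no boundary; boundary is dealt with in Lemma \ref{l:chromatic}. A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. Two curves are \emph{disjoint} if their geometric intersection number is zero, so a curve is disjoint from itself. A \emph{multicurve} $\sigma$ is a possibly empty set of pairwise disjoint curves. We write $T_\sigma$ for the product of the Dehn twists about its curves, and call the components of $S\setminus\sigma$ its \emph{pieces}. Each piece is a punctured surface of negative Euler characteristic (or $S$ itself), so there are at most $k=|\chi(S)|$ pieces. Multicurves are finite, and by the classification of surfaces they fall into finitely many $\Mod(S)$--orbits.

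A curve is \emph{$f$--periodic} if it is fixed by a positive power of $f\in\Mod(S)$. The \emph{canonical reduction system} $\sigma(f)$ is the multicurve consisting of those $f$--periodic curves that are disjoint from all $f$--periodic curves \cite[\S2]{BLM}. If $g$ commutes with $f$, then $g$ permutes the finite set $\sigma(f)$. The curves of $\sigma(f)$ are then $g$--periodic, and hence disjoint from those of $\sigma(g)$. Therefore
\begin{equation}\label{e:commute}
fg=gf\quad\Longrightarrow\quad\sigma(f)\cup\sigma(g)\text{ is a multicurve.}
\end{equation}
Call $f$ \emph{pure} if it preserves each piece $Y$ of $\sigma(f)$ and each restriction $f_Y\in\Mod(Y)$ is either trivial or pseudo-Anosov. We quote the following.

\begin{thm}\label{t:classical}
Let $S$ be as above, without boundary.
\begin{enumerate}[\normalfont(i)]
\item \textup{(\cite[Lemma 3.17 and Proposition 3.20]{FM})} The Dehn twists about the curves of a multicurve $\sigma$ form a basis of a free abelian group. This group is the kernel of the restriction homomorphism $g\mapsto(g_Y)_Y\in\prod_Y\Mod(Y)$, which is defined on the mapping classes that preserve $\sigma$ and each of its pieces $Y$.
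\item \textup{(Thurston; \cite[Theorem C]{BLM}, \cite[Corollary 13.3]{FM})} Every mapping class has a pure positive power.
\item \textup{(McCarthy; see \cite{Ivanov} or \cite[Theorem 3.5]{Mosher})} A pseudo-Anosov mapping class generates a subgroup of finite index in its centralizer.
\item \textup{(Grossman \cite{Grossman}; see also \cite{Paris})} The group $\Mod(S)$ is residually finite.
\end{enumerate}
\end{thm}

\begin{lemma}\label{l:quotient}
There is a homomorphism $q$ from $\Mod(S)$ to a finite group $Q$ such that $q(T_\sigma)\ne q(T_\tau)$ whenever $\sigma\ne\tau$ and $\sigma\cup\tau$ is a multicurve.
\end{lemma}
\begin{proof}
There are finitely many orbits of multicurves $\sigma\cup\tau$, and hence finitely many orbits of such pairs $(\sigma,\tau)$. Since $gT_\sigma g^{-1}=T_{g\sigma}$, the elements $T_\sigma T_\tau^{-1}$ lie in finitely many conjugacy classes, and they are nontrivial by (i). By (iv), there is a finite quotient in which a representative of each of these classes survives. Then all of the elements $T_\sigma T_\tau^{-1}$ survive.
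\end{proof}

For each multicurve, number its pieces $1,2,\ldots$ arbitrarily, once and for all. For a pure mapping class $f$, let $I(f)\subseteq\{1,\ldots,k\}$ be the set of numbers of the pieces of $\sigma(f)$ on which $f$ is pseudo-Anosov. The \emph{color} of $f$ is the pair
\[\bigl(\,q(T_{\sigma(f)}),\ I(f)\,\bigr).\]
There are at most $N=2^k|Q|$ colors, and $N$ depends only on $S$.

\begin{lemma}\label{l:solvable}
Let $f,g,h$ be pure mapping classes of the same color. If $f$ commutes with both $g$ and $h$, then $\form{g^n,h^n}$ is solvable for some $n>0$.
\end{lemma}
\begin{proof}
By \eqref{e:commute} and Lemma \ref{l:quotient}, we have $\sigma(g)=\sigma(f)=\sigma(h)$. As $I(g)=I(f)=I(h)$, on each piece $Y$ of this multicurve the restrictions $f_Y,g_Y,h_Y$ are either all trivial or all pseudo-Anosov. In the second case $g_Y$ and $h_Y$ centralize $f_Y$, so they have positive powers in $\form{f_Y}$ by (iii). Thus there is an $n>0$ with $g_Y^n,h_Y^n\in\form{f_Y}$ for every piece $Y$. Restriction maps $\form{g^n,h^n}$ into the abelian group $\prod_Y\form{f_Y}$, and the kernel is abelian by (i).
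\end{proof}

From now on $S$ may have boundary. In that case the colors and the number $N$ are those of its interior $S^\circ$. The natural map $\Mod(S)\to\Mod(S^\circ)$ has abelian kernel, generated by boundary twists \cite[Proposition 3.19]{FM}.

\begin{lemma}\label{l:chromatic}
If $A(\gam)$ is a subgroup of $\Mod(S)$, then the chromatic number of $\gam$ is at most $N\omega(\gam)$.
\end{lemma}
\begin{proof}
For each vertex $v$, use (ii) to choose a positive power of $v$ whose image in $\Mod(S^\circ)$ is pure, and give $v$ the color of that image.

Let $u,v,w$ be distinct vertices of the same color, with $v$ adjacent to $u$ and $w$. By Lemma \ref{l:solvable}, some positive powers $u^a$ and $w^b$ generate a group with solvable image in $\Mod(S^\circ)$. The kernel is abelian, so $\form{u^a,w^b}$ is solvable. It follows that $u$ and $w$ are adjacent. Otherwise, killing all other vertices would map $A(\gam)$ onto the free group on $u$ and $w$, where $u^a$ and $w^b$ generate a nonabelian free group.

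The vertices of any one color therefore span a disjoint union of complete graphs, each with at most $\omega(\gam)$ vertices. Splitting each color into $\omega(\gam)$ shades gives a coloring in which adjacent vertices differ.
\end{proof}

It remains to supply graphs that violate this bound.

\begin{thm}[Erd\H{o}s, \cite{Erdos}]\label{t:erdos}
For all positive integers $m$ and $r$, some finite graph has girth at least $m$ and chromatic number greater than $r$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:erdos}, choose a finite graph $\gam$ with girth at least $\max\{M,4\}$ and chromatic number greater than $2N$. It has no triangles, so $\omega(\gam)\le2$. By Lemma \ref{l:chromatic}, $A(\gam)$ is not isomorphic to a subgroup of $\Mod(S)$.
\end{proof}

\end{document}
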